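\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}

\begin{document}
\title[Vertex stabilisers]{The exponent of vertex stabilisers in graphs of bounded valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph of valency $d$, with finite stabiliser $G_v$. It is an open problem whether the exponent of $G_v$ is bounded in terms of $d$. We do not settle it in full, but we show that there is only one possible obstruction. If $G_v$ has no section isomorphic to $C_p\wr C_{p^k}$, then the exponent of its Sylow $p$-subgroups is bounded in terms of $d$ and $k$. This solves the problem for stabilisers satisfying a given positive law. It also bounds $|G_v|$ in terms of $d$ and the largest order of an elementary abelian subgroup.
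\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper a \emph{stabiliser of valency at most $d$} is a finite group of the form $G_v$. Here $G$ is a vertex-transitive group of automorphisms of a connected graph of valency at most $d$, and $v$ is a vertex. The graph may be infinite, so vertex-transitive uniform tree lattices are included. It is well known that no prime divisor of $|G_v|$ exceeds $d$.

By a classical theorem of Tutte \cite{tutte}, $|G_v|\leq 48$ if the graph is cubic and $G$ is arc-transitive. In general the valency does not bound the order of the stabiliser, as the graphs of Praeger and Xu \cite{px} show. In those examples, however, the elements of $G_v$ have small order. This leads to the following question, which is discussed for arc-transitive groups by Barbieri and Spiga \cite{bs}.

\begin{problem}\label{prob}
Is the exponent of a stabiliser of valency at most $d$ bounded in terms of $d$?
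\end{problem}

Positive answers are known under restrictions on the permutation group that $G_v$ induces on the neighbours of $v$. Djokovi\'c \cite{djo} treated the dihedral action of degree four. Poto\v cnik and Verret \cite{pv} treated arc-transitive digraphs of prime out-valency, and further local actions are considered in \cite{bs}. These results are close to Glauberman's work \cite{gla} on $p$-groups with two isomorphic subgroups of index $p$.

We put no restriction on the local action. Our main result is as follows.

\begin{theorem}\label{main}
Let $G_v$ be a stabiliser of valency at most $d$, and suppose that the wreath product $C_p\wr C_{p^k}$ is not a section of $G_v$. Then the exponent of a Sylow $p$-subgroup of $G_v$ is bounded in terms of $d$ and $k$.
\end{theorem}

This falls short of a complete solution of Problem \ref{prob}, because we do not bound $k$ in terms of $d$. Since $C_p\wr C_{p^k}$ has exponent $p^{k+1}$, the theorem shows that such a bound is exactly what remains to be proved. The hypothesis of the theorem limits neither the nilpotency class nor the derived length of a $p$-group. It holds, for example, for regular $p$-groups, for $n$-Engel groups and, more generally, for groups satisfying a given positive law.

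We also obtain a result with no additional hypothesis. It says that in bounded valency a large stabiliser always contains a large elementary abelian subgroup, as it does in the Praeger--Xu graphs.

\begin{theorem}\label{order}
The order of a stabiliser of valency at most $d$ is bounded in terms of $d$ and the largest order of its elementary abelian subgroups.
\end{theorem}

The traditional approach to such statements, going back to Wielandt and Thompson, is to find a subgroup that is characteristic in the stabilisers of adjacent vertices. Here we carry a single root of an element $z$ along an arbitrary walk instead. At each vertex we alter the root by an element of the marginal subgroup of a power word, so that it fixes the next vertex and remains a root of $z$. The alteration is possible provided the root commutes with all elements of the same kind as $z$. We check this by carrying those elements backwards along the same walk.

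The group theory needed for this argument takes place in $2$-generated subgroups. Their rank is controlled by Zelmanov's solution of the Restricted Burnside Problem \cite{ze1,ze2}, through an argument of Shalev \cite{sha}.

\section{Some results on finite $p$-groups}

In this section all groups are finite. We call a quantity $\{a,b,\dots\}$-bounded if it has an upper bound that depends on $a,b,\dots$ alone. A group has rank at most $r$ if each of its subgroups can be generated by $r$ elements. We write $Q^n$ for the subgroup generated by the $n$th powers in $Q$. For an abelian $p$-group $B$ we put $\Omega_i(B)=\{b\in B: b^{p^i}=1\}$.

The first lemma is essentially due to Shalev \cite{sha}. We include a proof because we need a uniform bound for finite groups.

\begin{lemma}\label{rank}
Let $Q$ be a $2$-generated $p$-group with no section isomorphic to $C_p\wr C_{p^k}$. Then the rank of $Q$ is $\{p,k\}$-bounded.
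\end{lemma}

\begin{proof}
Let $V$ be an elementary abelian normal subgroup of a quotient $\bar Q$ of $Q$, written additively, and let $g\in\bar Q$. We claim that $g^{p^k}$ centralises $V$.

Suppose not. Then $v(g-1)^{p^k}\neq0$ for some $v\in V$. The $\langle g\rangle$-module $U$ generated by $v$ is uniserial. Hence its nonzero submodule $U_0=U(g-1)^{p^k}$ contains $C_U(g)$, and in particular it contains $U\cap\langle g\rangle$. So $U\langle g\rangle/U_0$ is a semidirect product of $U/U_0$ by the image of $\langle g\rangle$. Factoring out the central image of $\langle g^{p^k}\rangle$ gives $C_p\wr C_{p^k}$. This contradiction proves the claim.

It follows that $H=Q^{p^{k+1}}$ centralises every abelian normal section of $Q$ of exponent dividing $p^2$. Suppose that $\bar H=H/H^{p^2}$ is not abelian. Choose a $Q$-invariant subgroup of $\bar H$ containing $Z(\bar H)$ with index $p$. It is abelian, so it is central in $\bar H$, which is absurd.

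Thus $H'\leq H^{p^2}$, and $H$ is powerful. By Lubotzky and Mann \cite{lm}, the rank of $H$ equals its minimal number of generators. By Zelmanov's theorem the index $|Q:H|$ is $\{p,k\}$-bounded. Hence $H$ has a $\{p,k\}$-bounded number of generators, and the lemma follows.
\end{proof}

Next comes a version, for finite abelian groups, of Minkowski's lemma on congruence subgroups.

\begin{lemma}\label{abel}
Let $B$ be an abelian $p$-group. Let $\alpha$ be an automorphism of $B$ such that $\alpha^{p^j}=1$ and $\alpha$ acts trivially on $\Omega_2(B^{p^h})$. Then $[B,\alpha]\leq\Omega_{h+j+1}(B)$.
\end{lemma}

\begin{proof}
We use additive notation and put $D=p^hB$. For each $i\geq0$, multiplication by $p^i$ embeds $\Omega_{i+2}(D)/\Omega_i(D)$ in $\Omega_2(D)$. So $\alpha$ acts trivially on all these sections.

Let $p^t$ be the exponent of $D(\alpha-1)$, and suppose that $t\geq2$. Take $a\in D$ and put $b=a(\alpha-1)\in\Omega_t(D)$. Then
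$$a(\alpha^p-1)=b+b\alpha+\dots+b\alpha^{p-1}\equiv pb \pmod{\Omega_{t-2}(D)}.$$
Therefore $D(\alpha^p-1)$ has exponent exactly $p^{t-1}$. The same argument applies to the powers of $\alpha$. Since $\alpha^{p^j}=1$, we obtain $t\leq j+1$. Hence $p^{h+j+1}$ annihilates $B(\alpha-1)$.
\end{proof}

\begin{lemma}\label{closure}
Let $Q$ be a $p$-group of rank at most $r$, and let $B$ be maximal among the abelian normal subgroups of $Q$. Suppose that $x\in Q$ satisfies $x^{p^j}=1$ and centralises $\Omega_2(B^{p^h})$. Then the normal closure of $x$ in $Q$ has $\{p,r,h,j\}$-bounded order.
\end{lemma}

\begin{proof}
Put $t=h+j+1$ and $W=\Omega_t(B)$. Let $X$ be the centraliser of $B/W$ in $Q$. This is a normal subgroup containing $B$, and it contains $x$ by Lemma \ref{abel}.

We have $C_Q(B)=B$. So the coset $gB$ of an element $g\in X$ is determined by the homomorphism $b\mapsto[b,g]$ from $B$ to $W$. Consequently $|X:B|\leq|W|^r\leq p^{tr^2}$.

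Suppose that $x_1$ and $x_1b$ are both conjugates of $x$, where $b\in B$. They have order dividing $p^j$, and $B/W$ is central in $X/W$. Hence $b^{p^j}\in W$, that is, $b\in\Omega_{t+j}(B)$. It follows that $x$ has at most $p^{tr^2+(t+j)r}$ conjugates.

By Dietzmann's argument \cite[14.5.7]{rob}, a normal subset of bounded size whose elements have bounded order generates a subgroup of bounded order. This completes the proof.
\end{proof}

For a $p$-group $P$ and an integer $j\geq0$ we define
$$M_j(P)=\{y\in P:\ (uy)^{p^j}=u^{p^j}\text{ for all }u\in P\},$$
$$E_j(P)=\{z\in P:\ z^{p^2}=1\text{ and }z=u^{p^j}\text{ for some }u\in P\}.$$
Thus $M_j(P)$ is the marginal subgroup of the word $x^{p^j}$ in the sense of P.~Hall \cite{hall}. The subgroups $M_j(P)$ are characteristic and increase with $j$, while the sets $E_j(P)$ decrease. If $y\in M_j(P)$ and $u\in P$, then $[u,y]\in M_j(P)$, so $(u^y)^{p^j}=u^{p^j}$. In other words,
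\begin{equation}\label{cent}
M_j(P)\text{ centralises every $p^j$th power in $P$.}
\end{equation}
Part (2) of the next proposition is a partial converse of \eqref{cent}.

\begin{proposition}\label{local}
Let $P$ be a $p$-group all of whose $2$-generated subgroups have rank at most $r$.
\begin{enumerate}
\item There is an integer $c=c(p,r)$ such that every $p^c$th power in $P$ centralises $E_c(P)$.
\item For all $h,j\geq0$ there is an integer $f=f(p,r,h,j)$ with the following property. If $x\in P$ satisfies $x^{p^j}=1$ and centralises $E_h(P)$, then $x\in M_f(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall use the following remark. If a $p$-element acts on a set of size at most $p^s$, then its $p^s$th power acts trivially.

(1) Let $m$ be the bound given by Lemma \ref{closure} for $h=0$ and $j=2$. Choose $c\geq2r$ with $p^c\geq m$. Let $z=w^{p^c}\in E_c(P)$ and $u\in P$. Put $Q=\langle u,w\rangle$, and let $B$ be maximal among the abelian normal subgroups of $Q$.

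Since $|\Omega_2(B)|\leq p^{2r}$, the element $z$ centralises $\Omega_2(B)$. By Lemma \ref{closure}, $z$ has at most $m$ conjugates in $Q$. Therefore $u^{p^c}$ commutes with $z$.

(2) Choose $s$ so that $p^s$ is at least the bound given by Lemma \ref{closure} for $h$ and $j$. Let $u\in P$, put $Q=\langle u,x\rangle$, and choose $B$ in $Q$ as before. We have $\Omega_2(B^{p^h})\subseteq E_h(P)$, so the normal closure $X$ of $x$ in $Q$ has order at most $p^s$.

Now $(ux)^{p^s}=u^{p^s}x'$ for some $x'\in X$, and $u^{p^s}$ centralises $X$. Hence $(ux)^{p^{2s}}=u^{p^{2s}}$, and we can take $f=2s$.
\end{proof}

\section{Bounding the exponent of a $p$-stabiliser}

This section contains the main step of the proof.

\begin{proposition}\label{walk}
Let $P$ be a $p$-group that is a stabiliser of valency at most $d$. Suppose that all $2$-generated subgroups of $P$ have rank at most $r$. Then the exponent of $P$ is $\{p,d,r\}$-bounded.
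\end{proposition}

\begin{proof}
Write $P_v$ for the stabiliser of a vertex $v$ of the graph. All the groups $P_v$ are isomorphic to $P$. Let $c$ and $f$ be as in Proposition \ref{local}, and define
$$j_0=c,\qquad j_{i+1}=\max\{j_i,\ f(p,r,j_i+c,j_i+2)\}.$$
The subgroups $M_{j_0}(P_v)\leq M_{j_1}(P_v)\leq\cdots$ induce an ascending chain of permutation groups on the neighbours of $v$. So there is some $i\leq\log_2(d!)$ for which $M_{j_i}(P_v)$ and $M_{j_{i+1}}(P_v)$ induce the same group. By vertex-transitivity the same $i$ works at every vertex.

Put $j=j_i$, $J=j_{i+1}$ and $h=j+c$. These numbers are $\{p,d,r\}$-bounded. They have the following property at every vertex $v$.

\smallskip
\noindent$(*)$ \emph{Suppose that $x\in P_v$ satisfies $x^{p^{j+2}}=1$ and centralises $E_h(P_v)$. Then there is $y\in M_j(P_v)$ such that $xy$ fixes all neighbours of $v$.}
\smallskip

Indeed, $x\in M_J(P_v)$ by Proposition \ref{local}(2). Hence some element of $M_j(P_v)$ permutes the neighbours of $v$ in the same way as $x^{-1}$.

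We now prove by induction on $n$ that
\begin{equation}\label{claim}
E_h(P_{v_0})\subseteq E_j(P_{v_n})\quad\text{for every walk }v_0,v_1,\dots,v_n.
\end{equation}
For $n=0$ this holds because $h\geq j$. Let $n\geq1$, and assume \eqref{claim} for all shorter walks. Take $z=u^{p^h}\in E_h(P_{v_0})$, where $u\in P_{v_0}$, and put $x_0=u^{p^c}$. Then $x_0^{p^j}=z$.

We shall choose elements $y_t\in M_j(P_{v_t})$ for $t=0,\dots,n-1$ in such a way that
$$x_m:=x_0y_0\cdots y_{m-1}\in P_{v_m}\qquad\text{and}\qquad x_m^{p^j}=z$$
for all $m\leq n$. Suppose that $m<n$ and that $y_0,\dots,y_{m-1}$ have been chosen.

Let us check that $x_m$ centralises an arbitrary element $z'\in E_h(P_{v_m})$. For $0\leq t\leq m$, the reversed walk $v_m,v_{m-1},\dots,v_t$ has length less than $n$. So the induction hypothesis gives
$$z'\in E_j(P_{v_t})\qquad(0\leq t\leq m).$$
By \eqref{cent}, each of $y_0,\dots,y_{m-1}$ commutes with $z'$. Moreover $z'\in E_j(P_{v_0})\subseteq E_c(P_{v_0})$, and $x_0$ is a $p^c$th power in $P_{v_0}$. So $x_0$ commutes with $z'$ by Proposition \ref{local}(1). Therefore $x_m$ commutes with $z'$.

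We also have $x_m^{p^{j+2}}=z^{p^2}=1$. Thus $(*)$ provides an element $y_m\in M_j(P_{v_m})$ such that $x_{m+1}=x_my_m$ fixes $v_{m+1}$. By the definition of $M_j(P_{v_m})$ we have $x_{m+1}^{p^j}=x_m^{p^j}=z$. This completes the construction. Finally, $z=x_n^{p^j}\in E_j(P_{v_n})$, which proves \eqref{claim}.

Since the graph is connected, \eqref{claim} shows that every element of $E_h(P_v)$ fixes every vertex. Hence $E_h(P_v)=\{1\}$. So $P_v$ has no element of order $p^{h+1}$, and its exponent divides $p^h$.
\end{proof}

\section{Main results}

To apply Proposition \ref{walk} to arbitrary stabilisers, we show that their Sylow subgroups are again stabilisers.

\begin{lemma}\label{sylow}
A Sylow $p$-subgroup $S$ of a stabiliser $G_v$ of valency at most $d$ is a stabiliser of valency at most $2d$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_l$ represent the orbits of $S$ on the neighbours of $v$. By vertex-transitivity and Sylow's theorem, there are $g_i\in G$ with
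$$v^{g_i}=w_i\qquad\text{and}\qquad S\cap G_{w_i}\leq S^{g_i}.$$
Then $S\cap S^{g_i}=S\cap G_{w_i}$, so $\sum_i|S:S\cap S^{g_i}|\leq d$.

Put $H=\langle S,g_1,\dots,g_l\rangle$. Join two right cosets $Sa$ and $Sb$ of $S$ in $H$ whenever $ba^{-1}$ lies in one of the double cosets $Sg_i^{\pm1}S$. The resulting graph is connected and has valency at most $2d$. The group $H$ acts on it vertex-transitively, with stabiliser $S$. It remains to show that the kernel $N$ of this action is trivial. Note that $N\leq S$ and that $N$ is normal in $H$.

Let $K_v$ be the normal closure of $N$ in $G_v$. For any vertex $w=v^g$ of the original graph put $K_w=K_v^g$. This is a subgroup of $G_w$, and it does not depend on the choice of $g$.

Let $w$ be a neighbour of $v$ and let $a\in G_v$. Then $w^{a^{-1}}=w_i^s$ for some $i$ and some $s\in S$. Hence $w=v^{g_isa}$, and
$$N^a=N^{g_isa}\leq K_w.$$
As $a$ was arbitrary, $K_v\leq K_w$. By vertex-transitivity the same inclusion holds for any two adjacent vertices, so all the subgroups $K_w$ coincide. Therefore $N$ fixes every vertex of the original graph, and $N=1$.
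\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $p\leq d$. Let $S$ be a Sylow $p$-subgroup of $G_v$. By Lemma \ref{rank}, the $2$-generated subgroups of $S$ have $\{p,k\}$-bounded rank. By Lemma \ref{sylow}, $S$ is a stabiliser of valency at most $2d$. Now Proposition \ref{walk} bounds the exponent of $S$ in terms of $d$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Let $S$ be a Sylow $p$-subgroup of the stabiliser, where $p\leq d$, and suppose that its elementary abelian subgroups have rank at most $a$. Let $B$ be maximal among the abelian normal subgroups of $S$. Then $B$ has rank at most $a$, and $S/B$ is a $p$-group of automorphisms of $B$. Such a group has $a$-bounded rank \cite[Lemma 7.44]{rob2}, and hence so does $S$.

By Lemma \ref{sylow} and Proposition \ref{walk}, the exponent of $S$ is $\{a,d\}$-bounded. So is its number of generators, and therefore so is its order. Multiplying over the primes $p\leq d$, we obtain the theorem.
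\end{proof}

Recall that a positive law of degree $n$ is a law $u\equiv w$, where $u$ and $w$ are distinct words of length at most $n$ that do not involve inverses of the variables.

\begin{corollary}\label{positive}
Let $G_v$ be a stabiliser of valency at most $d$ whose Sylow subgroups satisfy positive laws of degree $n$. Then the exponent of $G_v$ is $\{d,n\}$-bounded.
\end{corollary}

\begin{proof}
By identifying variables we may assume that each law involves only two variables. Let $a$ and $t$ be the standard generators of $C_p\wr C_{p^k}$, of orders $p$ and $p^k$. For $\varepsilon_i\in\{0,1\}$ we have
$$(a^{\varepsilon_1}t)\cdots(a^{\varepsilon_l}t)=\Big(\prod_{i=1}^l t^{i-1}a^{\varepsilon_i}t^{1-i}\Big)t^l.$$
If $l<p^k$, this element determines $l$ and all the $\varepsilon_i$. So distinct positive words of length less than $p^k$ take distinct values at the pair $(t,at)$.

Thus, for $p^k>n$, the group $C_p\wr C_{p^k}$ is not a section of a Sylow $p$-subgroup of $G_v$. Being a $p$-group, it is then not a section of $G_v$ either, and Theorem \ref{main} applies.
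\end{proof}

We close by listing the equivalent forms that Problem \ref{prob} now takes.

\begin{corollary}
Let $\mathcal C$ be any class of stabilisers of valency at most $d$. The following statements are equivalent.
\begin{enumerate}
\item The groups in $\mathcal C$ have bounded exponent.
\item The groups in $\mathcal C$ satisfy a common positive law.
\item The $2$-generated subgroups of prime-power order of the groups in $\mathcal C$ have bounded rank.
\item There is an integer $k$ such that no group in $\mathcal C$ has a section $C_p\wr C_{p^k}$, for any prime $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and the proof of Corollary \ref{positive} shows that (2) implies (4). Since only primes $p\leq d$ occur, (4) implies (3) by Lemma \ref{rank}. Finally, (3) implies (1) by Lemma \ref{sylow} and Proposition \ref{walk}.
\end{proof}

\end{document}
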